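\documentclass{llncs}
\usepackage{amsmath,amssymb}

\title{Tight Bounds on the Number of Bends in Simultaneous Embeddings of Two Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Let $\langle G_r,G_b\rangle$ be a pair of planar graphs on one vertex set. We determine how many bends per edge are needed, in the worst case, to draw the pair simultaneously in each of the three standard models. The answers are: (i) two, for simultaneous embeddings; (ii) five, for simultaneous embeddings with fixed edges; and (iii) five, for simultaneous embeddings with right-angle crossings. The best previous upper bounds were two, six and six, and the best lower bounds were one. All our lower bounds come from a single construction. It also yields a graph of thickness two that cannot be drawn on two layers with one bend per edge, and it shows that no shapes of bounded complexity give simultaneous visibility representations of all pairs.
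\end{abstract}

\section{Introduction}

Consider a red planar graph $G_r$ and a blue planar graph $G_b$ on one vertex set. A \emph{simultaneous embedding (SE)} draws each of them without crossings and gives every vertex the same position in both drawings. These drawings, used to compare networks, have been studied intensively since the work of Brass et al.~\cite{Brass}; see the survey~\cite{BKR}. Straight-line edges do not suffice, even for a tree and a path~\cite{AGKN}. The basic quantitative question is therefore how many bends per edge are needed. It has been asked in three models.

For unrestricted SEs, Erten and Kobourov~\cite{EK} showed that three bends suffice. Di Giacomo and Liotta~\cite{DL} and Kammer~\cite{Kammer} reduced this to two. In an SE \emph{with fixed edges (SEFE)}, an edge of both graphs must be the same curve in both drawings. Not every pair has a SEFE. For those that do, Grilli et al.~\cite{GHKR} obtained nine bends, and Frati, Hoffmann and Kusters~\cite{FHK} obtained six. In a \emph{simultaneous RAC embedding (SRE)}~\cite{ABKS}, red and blue edges cross only at right angles. Bekos et al.~\cite{BDKW} showed that six bends suffice for every pair.

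Evans, Liotta and Montecchiani~\cite{ELM} approached the last model through \emph{simultaneous visibility representations}, in which vertices are L-shapes, red edges are vertical sightlines and blue edges are horizontal sightlines. They characterized the pairs of plane $st$-graphs that can be represented with prescribed rotations of the shapes. They also observed that every representable pair has an SRE with two bends per edge, and suggested studying T-shapes and $+$-shapes. For undirected pairs, recognition is NP-complete~\cite{CEW}.

To our knowledge, the only lower bound proved in any of the three models is that straight lines are not enough.\footnote{The introduction of~\cite{ELM} describes two bends as sometimes necessary in an SE, citing~\cite{DL}. We know of no earlier proof of this. The later paper~\cite{DM} records one bend as the best lower bound for two-layer drawings.} The following theorem closes all three gaps.

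\begin{theorem}\label{th:main}
The following hold for pairs of planar graphs on one set of $n$ vertices.
\begin{enumerate}
\item[(i)] Some pair has no SE with at most one bend per edge. Thus two bends are optimal.
\item[(ii)] Every pair that has a SEFE has one with at most five bends per edge. Some pair has a SEFE, but none with at most four bends per edge.
\item[(iii)] Every pair has an SRE with at most five bends per edge, computable in $O(n)$ time on an $O(n)\times O(n)$ grid. Some pair has no SRE with at most four bends per edge.
\end{enumerate}
\end{theorem}

The lower bounds in (i) and (iii) hold for the red edges even if the blue edges may have any fixed number of bends. The one in (ii) holds even if the common edges may have any fixed number of bends, whereas our algorithm draws them straight.

The difficulty in proving lower bounds is that the vertices may be placed anywhere. If they must lie on a fixed number of parallel lines, one bend is known to be insufficient already for a single planar graph~\cite{DDLS}. Our recursion into nested faces is in the spirit of that result, but there are no given lines: each graph has to confine the other.

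After the preliminaries of Section~\ref{se:prelim}, Section~\ref{se:pin} presents this confinement argument. Section~\ref{se:lower} derives the lower bounds of Theorem~\ref{th:main}, and Section~\ref{se:upper} proves the upper bounds. Section~\ref{se:appl} gives the applications to thickness and to visibility representations, and Section~\ref{se:final} lists open problems.

\section{Preliminaries}\label{se:prelim}

Graphs are simple unless we say otherwise, and edges are drawn as polylines. Consecutive segments of an edge are not collinear, and they meet in a \emph{bend}. A \emph{corner} is a vertex or a bend. Faces are open regions. An edge is \emph{common} if it belongs to both graphs, and \emph{exclusive} otherwise. In an SRE, a red edge and a different blue edge meet only in shared end-vertices and in points interior to two perpendicular segments.

A \emph{triangulation} is a maximal planar graph with at least four vertices. By Whitney's theorem, its embedding on the sphere is unique up to reflection. We use two further results. A pair has a SEFE if and only if the two graphs have planar embeddings that induce the same embedding of their common subgraph~\cite{JS}. A $3$-connected plane graph has a straight-line drawing in which all bounded faces are strictly convex and the outer cycle is any prescribed strictly convex polygon~\cite{Tutte}.

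\begin{lemma}\label{le:complete}
Let some, but not all, faces of a plane graph be marked, and let the marked faces be bounded by vertex-disjoint induced cycles. The graph extends to a $3$-connected plane graph in which the marked faces are unchanged, all other faces are triangles, and every new edge has a new end-vertex.
\end{lemma}
\begin{proof}
Add paths through new vertices until the graph is connected and has at least three vertices. In each unmarked face, with boundary walk $v_1,\dots,v_l$, add a cycle $u_1,\dots,u_l$, the edges $u_iv_i$ and $u_iv_{i+1}$, and a vertex adjacent to all $u_i$. Now every face is bounded by a cycle, and two such cycles share nothing, one vertex or one edge. A plane graph with this property is $3$-connected.\qed
\end{proof}

Let $f$ be the interior of a simple polygon. A \emph{chord} of $f$ is an open segment in $f$ with both endpoints on the boundary. It splits $f$ into two connected parts. A \emph{pocket} of $f$ is one of these parts together with the chord.

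\begin{lemma}\label{le:pocket}
Let $P$ be a pocket of $f$.
\begin{enumerate}
\item[(a)] If a closed segment $\sigma\subset f$ meets $P$, then $\sigma\cap P$ is connected and contains an endpoint of $\sigma$. Hence, if a polyline in $f$ has both ends outside $P$, every component of its intersection with $P$ contains a bend.
\item[(b)] A simple closed curve in $f$ that encloses a point of $P$ meets $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\sigma$ contains two points of the chord, it lies in the chord. If it contains none, it lies in one part. If it contains exactly one, it ends there or passes there from one part to the other. The claim holds in each case. (b) The curve and its interior form a compact subset of $f$, while $P$ is connected and comes arbitrarily close to the boundary of $f$.\qed
\end{proof}

\section{Pinned Gadgets}\label{se:pin}

A \emph{gadget} is a pair $H=\langle H_r,H_b\rangle$ of plane graphs on one non-empty vertex set. We will force some copy of $H$ to be drawn so that its bounded faces all reach into two pockets that contain none of its vertices.

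\begin{definition}\label{de:pinned}
A copy of $H$ in an SE is \emph{pinned} if, for each color $c\in\{r,b\}$, there are a simple polygon with interior $f_c$ and disjoint pockets $P_c,Q_c$ of $f_c$ with the following properties, where $\bar c$ is the other color.
\begin{itemize}
\item[{\bf p1.}] The drawing of $H_c$ lies in $f_c$.
\item[{\bf p2.}] The chords of $P_c$ and $Q_c$ are disjoint from $f_{\bar c}$. They lie on edges of $G_{\bar c}$ that have no end-vertex in the copy.
\item[{\bf p3.}] No vertex of the copy lies in $P_c\cup Q_c$.
\item[{\bf p4.}] Every bounded face of the drawing of $H_c$ meets both $P_c$ and $Q_c$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:pin}
For every gadget $H$ and every integer $k\ge0$ there is a pair $\langle G_r,G_b\rangle$ of plane graphs on one vertex set such that:
\begin{enumerate}
\item[(a)] Each graph consists of a triangulation and isolated vertices. The triangulations contain vertex-disjoint copies of $H$, embedded as $H$ prescribes, and every common edge belongs to one of these copies.
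\item[(b)] In every SE with at most $k$ bends per edge, one of the copies is pinned.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $s=3(k+1)$ and $N=10(5s^2+1)$. Let $B_0$ be a triangulation with at least $5s+6$ faces. Let $R_0$ be a triangulation on other vertices with at least $(k+1)|E(B_0)|+6$ faces.

For $t=0,\dots,N-1$ we build $R_{t+1}$ and $B_{t+1}$ as follows. For every face $F$ of $R_t$ and every face $F'$ of $B_t$, take a new copy $H(F,F')$ of $H$. Put its red graph into $F$ and its blue graph into $F'$. Then triangulate both graphs by Lemma~\ref{le:complete}, using different new vertices for the two colors. Finally, let $G_r$ and $G_b$ be $R_N$ and $B_N$, each with the missing vertices of the other added as isolated vertices. Property (a) holds by construction.

Fix an SE with at most $k$ bends per edge. Since $R_N$ and $B_N$ have unique embeddings, the red graph of $H(F,F')$ is drawn in $F$ and its blue graph in $F'$. Every bounded face of an $R_t$ or a $B_t$ is the interior of a simple polygon with at most $s$ sides.

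\medskip\noindent{\bf Cells.}
The drawing of $B_0$ has at most $(k+1)|E(B_0)|$ corners. So there is a set $\mathcal F$ of five bounded faces of $R_0$ that contain none of them. These faces have at most $5s$ corners in total. So there is a set $\mathcal G$ of five bounded faces of $B_0$ that contain no corner of a face in $\mathcal F$.

Let $f\in\mathcal F$. The boundaries of the faces in $\mathcal G$ consist of at most $5s$ segments. None of them ends in $f$, so each meets $f$ in at most $s$ chords. All these chords are disjoint, because the blue drawing is planar. They cut $f$ into at most $5s^2+1$ open \emph{cells}, and adjacency across chords makes the cells into a tree. Each cell lies in one face of $\mathcal G$ or is disjoint from all of them. In the same way, the boundaries of the faces in $\mathcal F$ cut each $g\in\mathcal G$ into a tree of cells. For an open connected subset $F$ of a face $h\in\mathcal F\cup\mathcal G$, the cells of $h$ that meet $F$ form a subtree $\mathcal T(F)$.

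\medskip\noindent{\bf Descent.}
A \emph{state at time $t$} consists of a face $F_h\subseteq h$ for every $h\in\mathcal F\cup\mathcal G$, taken from $R_t$ if $h\in\mathcal F$ and from $B_t$ if $h\in\mathcal G$, such that
\[
\sum_{h\in\mathcal F\cup\mathcal G}|\mathcal T(F_h)|\le N-t .
\]
The choice $F_h=h$ is a state at time $0$. There is no state at time $N$, because the sum is positive. It therefore suffices to show that a state at time $t<N$ yields a pinned copy or a state at time $t+1$.

For all $f\in\mathcal F$ and $g\in\mathcal G$, the vertices of $H(F_f,F_g)$ lie in $F_f\cap F_g$. Hence every tree $\mathcal T(F_h)$ has at least five nodes. Choose two of its leaves, $\alpha_h$ and $\beta_h$. The chord between $\alpha_h$ and its neighbor in $\mathcal T(F_h)$ defines a pocket $P(h)$ containing $\alpha_h$. Define $Q(h)$ from $\beta_h$ in the same way. These pockets are disjoint, and the only cells of $\mathcal T(F_h)$ in them are $\alpha_h$ and $\beta_h$.

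Say that $h$ \emph{rejects} a selected face of the other color if that face contains $\alpha_h$ or $\beta_h$. Each of the ten faces rejects at most two others, and there are $25$ pairs in $\mathcal F\times\mathcal G$. So in some pair $(f,g)$ neither face rejects the other.

Consider the copy $H(F_f,F_g)$, with $f_r=f$, $f_b=g$ and the pockets just defined. Properties {\bf p1} and {\bf p2} hold by construction. A vertex of the copy lies in $F_f\cap g$, hence in a cell of $\mathcal T(F_f)$ contained in $g$. This cell is neither $\alpha_f$ nor $\beta_f$. The same argument applies with the colors exchanged, so {\bf p3} holds.

If {\bf p4} holds for both colors, the copy is pinned. Otherwise we may assume that a bounded face of its red drawing misses $P(f)$. That face lies in $F_f$ and contains a face $F$ of $R_{t+1}$, so $\mathcal T(F)\subseteq\mathcal T(F_f)\setminus\{\alpha_f\}$. Replace $F_f$ by $F$, and replace every other $F_h$ by any face of the next triangulation contained in it. The sum decreases, and we have a state at time $t+1$.\qed
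\end{proof}

\section{Lower Bounds}\label{se:lower}

We begin with SEs and SREs. Start from a triangle and, in each of four rounds, put a new vertex of degree three into every bounded face. The resulting plane graph $T$ has $43$ vertices, $123$ edges and $81$ bounded faces. Every edge is incident to one of the $16$ vertices present before the last round. Let $H^T$ be the gadget whose red graph is $T$ and whose blue graph has no edges.

\begin{lemma}\label{le:double}
In a pinned copy of $H^T$, at least $37$ edges of $T$ meet both $P_r$ and $Q_r$.
\end{lemma}
\begin{proof}
Erase the edges that meet $P_r$. The connected set $P_r$ avoids what remains, so by {\bf p4} all $81$ bounded faces have merged into one. Erasing an edge merges at most two faces. Hence at least $80$ edges meet $P_r$. Likewise at least $80$ meet $Q_r$, and $80+80-123=37$.\qed
\end{proof}

\begin{theorem}\label{th:se-lower}
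For every $k$ there is an edge-disjoint pair of planar graphs with the following property. If the blue edges have at most $k$ bends, then every SE has a red edge with at least two bends, and every SRE has a red edge with at least five bends.
\end{theorem}
\begin{proof}
Assume $k\ge4$ and apply Theorem~\ref{th:pin} to $H^T$. A drawing that violates the statement has a pinned copy. Call an edge of this copy \emph{double} if it meets both $P_r$ and $Q_r$. By Lemma~\ref{le:pocket}(a), a double edge has a bend in each pocket. With Lemma~\ref{le:double}, this proves the claim for SEs.

Now let the drawing be an SRE with at most four bends per red edge. Direct a double edge so that a visit to $P_r$ precedes a visit to $Q_r$, and number its segments $\sigma_1,\sigma_2,\dots$. It enters and leaves $P_r$ on segments $\sigma_i,\sigma_j$, and then enters and leaves $Q_r$ on segments $\sigma_{i'},\sigma_{j'}$, where $j\le i'$.

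By {\bf p2}, the segments $\sigma_i$ and $\sigma_j$ are perpendicular to the chord of $P_r$. They are thus distinct and parallel, which gives $j\ge i+2$. Likewise $j'\ge i'+2$. There are at most five segments, so $i=1$ and $j'=5$. Hence each end segment of a double edge crosses one of the two chords perpendicularly.

From a given vertex, at most one ray meets a given chord perpendicularly. So every vertex is incident to at most two double edges. The $16$ vertices that cover all edges of $T$ then allow only $32$ double edges, contradicting Lemma~\ref{le:double}.\qed
\end{proof}

We turn to SEFEs. Here we will force edges to visit pockets three times. With four bends, such an edge must run directly into a pocket at one of its ends, and the next lemma makes these ends interfere.

A \emph{linked tree} is a rooted plane tree with additional red and blue edges, called \emph{links}. Loops and parallel links are allowed. Each end of a link has a specified place on the tour that walks around the tree from the root, and the ends of two links of the same color must not interleave on this tour. Thus the tree and the links of either color form a plane multigraph. The tour orders the ends at each vertex linearly.

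A \emph{selection} chooses one end of every link. It is \emph{alternating} if some vertex has three chosen ends whose colors, in this linear order, are red, blue, red or blue, red, blue.

\begin{lemma}\label{le:linked}
There is a linked tree in which no link is a loop, no two links have the same end-vertices, and every selection is alternating.
\end{lemma}
\begin{proof}
Start with one vertex carrying three consecutive loops, colored red, blue, red. Every selection is alternating.

Let $e$ be a link whose first end is at $x$ and whose second end is at $y$, possibly with $x=y$. To \emph{expand} $e$, attach two new leaves $w,w'$ to $x$ at the place of the first end. Replace $e$ by links $e_1=xw$, $e_2=wy$, $e_3=xw'$, $e_4=w'y$ of its own color and a link $d=ww'$ of the other color. At the places of the first and second ends of $e$, the tour now reads
\[
\underbrace{e_1}_{x}\ \underbrace{e_1\,d\,e_2}_{w}\ \underbrace{e_3}_{x}\ \underbrace{e_3\,d\,e_4}_{w'}
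\qquad\text{and}\qquad \underbrace{e_4\,e_2}_{y},
\]
respectively. Links of the same color still do not interleave.

Suppose the new tree has a selection that is not alternating. It chooses $d$ at $w$, say. Then it does not choose both $e_1$ and $e_2$ at $w$. So it chooses an end of the color of $e$ at the place of one of the ends of $e$. Choosing that end of $e$ gives a selection of the old tree that is not alternating. Hence expansion preserves the property that all selections are alternating.

Expanding the three loops leaves no loops. Expanding once every link present at that point leaves no parallel links.\qed
\end{proof}

\begin{theorem}\label{th:sefe-lower}
For every $k$ there is a pair of planar graphs that has a SEFE, and in which every SEFE with at most $k$ bends per common edge has an exclusive edge with at least five bends.
\end{theorem}
\begin{proof}
Join the roots of nine copies of the tree in Lemma~\ref{le:linked} to a new root $\rho$, and subdivide every tree edge. Add pendant tree edges so that every end of a link lies alone between two of them. Call the resulting tree $K$, and call the nine components of $K-\rho$ its \emph{branches}. Let $H_c$ consist of $K$ and the links of color $c$.

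Assume $k\ge4$ and apply Theorem~\ref{th:pin} to this gadget. The common graph is a forest on which the two embeddings agree, so the pair has a SEFE. Suppose it has one with at most $k$ bends per common edge and at most four per exclusive edge, and take a pinned copy. The triangulations and the pendant edges force the cyclic order of tree edges and links at each of its vertices, up to reversal.

The tree $K$ belongs to both graphs. By {\bf p2} it misses the four chords, and by {\bf p3} it then misses the four pockets. A link of color $c$ closes a cycle with $K$, and this cycle encloses a bounded face of $H_c$. By {\bf p4} and Lemma~\ref{le:pocket}(b), every link of color $c$ meets both $P_c$ and $Q_c$. The \emph{direction} of an end of such a link is the one of these two pockets that is met first from that end.

We discard two kinds of branches. A branch is \emph{mixed} if it has two ends of the same color with different directions. Suppose three branches are mixed in color $c$, and extend each along its two ends up to the pockets. Each of the three is then adjacent to each of $\{\rho\}$, $P_c$ and $Q_c$, which gives a plane model of $K_{3,3}$. Hence at most four branches are mixed.

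A branch is \emph{wide} if one of its vertices is the apex of a triangle whose base lies on one of the four chords and whose interior contains all other branches. Two branches cannot be wide for the same chord, since each apex would be closer to the line of the chord than the other. Hence at most four branches are wide.

Fix a branch that is neither mixed nor wide. We may assume that all its ends of color $c$ have direction $P_c$. Call such an end \emph{direct} if the first bend from it lies in $P_c$.

A link of this branch visits $P_c$, $Q_c$ and $P_c$ in this order, so three of its bends lie in $P_c\cup Q_c$. It has at most four bends, so its first or its last bend lies in $P_c\cup Q_c$. By Lemma~\ref{le:pocket}(a) and the definition of direction, that bend lies in $P_c$. Thus every link of the branch has a direct end. Select one for each link. By Lemma~\ref{le:linked}, some vertex $x$ has direct ends $e_1,e_2,e_3$ in this order, colored red, blue, red after possibly exchanging the colors.

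The first segments of $e_1$ and $e_3$ meet the chord of $P_r$, and with it they bound a triangle $\Delta$ with apex $x$. The boundary of $\Delta$ lies in $f_r$, so $\Delta\subset f_r$. Around $x$, the ends $e_1$ and $e_3$ separate $e_2$ from the tree edge that leads towards $\rho$. One of these two therefore enters the interior of $\Delta$.

Suppose the tree edge does. The tree meets the boundary of $\Delta$ only in $x$, so all other branches lie inside $\Delta$. Then our branch is wide, a contradiction.

Suppose $e_2$ does. Its first segment cannot meet the base of $\Delta$, which lies on another blue edge. So this segment stays in $\Delta\subset f_r$. But $e_2$ is direct, so the segment meets the chord of $P_b$. By {\bf p2}, that chord is disjoint from $f_r$, again a contradiction.\qed
\end{proof}

\section{Drawing Algorithms}\label{se:upper}

Both algorithms follow the scheme of~\cite{Brass,EK}: a book embedding of $G_r$ determines the $x$-coordinates, and one of $G_b$ determines the $y$-coordinates.

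For SREs we use the routing of Bekos et al.~\cite{BDKW}. They note, for outerplanar graphs, that a bend is saved whenever an edge can leave a vertex vertically. The next lemma provides this saving for every edge that needs it. It refines the monotone topological book embeddings of~\cite{DDLW}. An \emph{upper} or \emph{lower arc} is a semicircle above or below a horizontal line, the \emph{spine}. A \emph{biarc} runs from its left end along a lower arc to a \emph{crossing point} on the spine, and from there along an upper arc to its right end.

\begin{lemma}\label{le:book}
Every triangulation has a planar drawing with its vertices on the spine in which each edge is a lower arc or a biarc. Each biarc can be assigned to one of its ends so that every vertex receives at most one biarc as a left end and at most one as a right end. The drawing and the assignment can be computed in linear time.
\end{lemma}
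\begin{proof}
Take a canonical ordering $v_1,\dots,v_n$~\cite{FPP}. For $i\ge3$, the graph on $v_1,\dots,v_{i-1}$ has an outer path $v_1=w_1,\dots,w_m=v_2$. The neighbors of $v_i$ in that graph form a subpath $w_l,\dots,w_h$ with $l<h$, and $v_i$ replaces $w_{l+1},\dots,w_{h-1}$ on the outer path.

Draw $v_1v_2$ as a lower arc. We maintain that the vertices of the outer path appear from left to right, and that no upper arc passes over any of them. To add $v_i$, insert points $v_i,d_h,d_{h-1},\dots,d_{l+1}$ in this order immediately to the right of $w_l$. Draw $w_lv_i$ as a lower arc. For $l<j\le h$, draw $v_iw_j$ as a biarc through $d_j$.

The new lower arcs share the endpoint $v_i$ and pass only over new points, so they cross nothing. Old upper arcs start at crossing points and do not pass over $w_l$, so none passes over a new point. The new upper arcs are nested, and no old upper arc passes over their endpoints. So they cross nothing, and the invariant is preserved.

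Assign $v_iw_h$ to $v_i$. For $l<j<h$, assign $v_iw_j$ to $w_j$, which leaves the outer path at this step.\qed
\end{proof}

\begin{theorem}\label{th:sre-upper}
Two planar graphs on one set of $n$ vertices have an SRE with at most five bends per edge on an $O(n)\times O(n)$ grid. It can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Augment both graphs to triangulations and apply Lemma~\ref{le:book} to each.

\begin{description}
\item[Step 1:] Give every red crossing point an even column. Give every vertex $v$ an even coordinate $x(v)$ and the slab $|x-x(v)|\le2\deg_{G_r}(v)$. Make these columns and slabs disjoint, and order them as on the red spine.
\item[Step 2:] Give the upper arcs at $v$ consecutive even columns of its slab, in the left-to-right order in which they leave $v$. If one of them is part of a biarc assigned to $v$, let its column be $x(v)$. Do the same for the lower arcs.
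\item[Step 3:] Repeat Steps 1 and 2 for $G_b$ with rows in place of columns. Put $v$ at $(x(v),y(v))$. Let $\Omega$ be the rectangle whose $x$-range and $y$-range are spanned by all these slabs, columns and rows.
\item[Step 4:] Draw a red upper arc with columns $a<a'$ as two vertical segments, joined by a horizontal one at distance $a'-a$ above $\Omega$. At a vertex $v$, a vertical segment in column $x(v)$ starts at $v$. One in another column $a$ starts at $(a,y(v)+1)$, and a straight \emph{stub} joins this point to $v$. Draw lower arcs symmetrically, and merge the two vertical segments of each crossing point into one. Draw the blue edges in the same way with the axes exchanged.
\end{description}

The column intervals of the upper arcs are nested or disjoint, and so are those of the lower arcs. Hence the red drawing is planar, and likewise the blue one. A lower arc has at most four bends. A biarc has no stub at the end to which it is assigned, so it has at most five.

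The red drawing lies in the $x$-range of $\Omega$ and the blue drawing in its $y$-range, so they meet only in $\Omega$. A red stub at $v$ has no point other than $v$ with an even $y$-coordinate. It therefore meets blue horizontal segments at most in $v$, and the same holds with the colors exchanged. Stubs at different vertices lie in different slabs. At one vertex, red stubs have absolute slope at most $1/2$ and blue stubs at least $2$. Thus, apart from vertices, the drawings meet only where a red vertical segment crosses a blue horizontal one. Such a point has even coordinates and is interior to both segments. The size and time bounds follow because the degrees sum to $O(n)$.\qed
\end{proof}

For SEFEs we take three ideas from Frati et al.~\cite{FHK}: contract the components of the common graph, attach exclusive edges through short antennas (our stubs), and let the spine cross an edge twice. The saving comes from joining two stubs with only three bends.

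\begin{theorem}\label{th:sefe-upper}
Every pair that has a SEFE has one in which the common edges are straight and the exclusive edges have at most five bends.
\end{theorem}
\begin{proof}
Take any SEFE. Temporarily add a common triangle that encloses it, and add edges, treated as exclusive, until both graphs are connected. Let $C$ be the common graph, including all vertices.

\medskip\noindent{\bf Step 1: Tiles.}
Let $K$ be a component of $C$. For each face of $K$, list the ends of exclusive edges along its boundary. Red and blue ends in the same angle are merged in any way that keeps the order within each color. Add dummy ends so that there are $l\ge2$, and cut this cyclic order anywhere.

In this face draw a cycle $o,p_1,\dots,p_l$, called a \emph{window}, and join $p_j$ to the vertex of the $j$-th end by a \emph{stub}. Do this without crossings and so that the window bounds a face, and number the ends so that the window runs clockwise.

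Apply Lemma~\ref{le:complete} with the windows marked, and then Tutte's theorem. We obtain a straight-line drawing of $K$, its stubs and its windows, called the \emph{tile} of $K$. Its inner windows are strictly convex. Its outer window has $o$ at the origin and $p_1,\dots,p_l$ clockwise on the unit circle, with positive coordinates.

Let $\varphi$ be a bounded face of $C$, with outer boundary in the component $K_0$ and inner boundaries in $K_1,\dots,K_m$. Let $W$ be the window of $K_0$ for $\varphi$. We place the tiles of $K_1,\dots,K_m$ inside $W$ by orientation-preserving affine maps. For every exclusive edge in $\varphi$, we then join the tips of its two stubs by a polyline in $W$ with at most three bends. Polylines of the same color will be disjoint, and will meet the placed tiles only in their ends. Doing this for all faces, from the outside inwards, proves the theorem.

\medskip\noindent{\bf Step 2: Spines.}
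Contract $K_0,\dots,K_m$ to points. The red edges in $\varphi$ form a connected multigraph, possibly with loops, embedded on the sphere. At each vertex, mark the angle at which the cyclic order was cut.

Let $\gamma$ bound a thin neighborhood of a spanning tree. It crosses every non-tree edge twice and no tree edge. At each vertex, push $\gamma$ into the marked angle until it touches the vertex. By an orientation-preserving homeomorphism, turn $\gamma$ into a horizontal spine, with $K_0$ at infinity and the tree above the spine.

Every edge is now one upper arc, or a chain of an upper, a lower and an upper arc. Each upper arc has at least one end at a vertex, and those at $K_0$ go up to infinity. At each $K_i$, including $K_0$, the ends appear from left to right in the order of Step 1. Do the same for the blue edges, and rotate that picture clockwise by $90^\circ$.

\medskip\noindent{\bf Step 3: Routing.}
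Translate the tiles of $K_1,\dots,K_m$ so that they have disjoint $x$-ranges, ordered as on the red spine, and disjoint $y$-ranges, ordered as on the blue spine. We describe the red routing; the blue one is the same after rotation.

Draw an upward ray from the tip of each red stub on the outer windows of these tiles. For each red crossing point, draw a vertical line that avoids the tiles, in the position given by the spine. These \emph{lanes} are disjoint, meet the tiles only at the tips, and are ordered like the ends of the arcs.

Suppose two lanes are unbounded in the same direction, one of them is a ray, and no lane between them is unbounded in that direction. To \emph{join} them, cut the other lane at a far point $z$, and replace the ray by the segment from its origin to $z$. This segment lies between the two lanes, where everything it could hit is bounded, and its direction tends to that of the ray as $z$ recedes. So for $z$ far enough, no intersection is created.

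First join the two lanes of every upper arc not incident to $K_0$, innermost arcs first. This is possible because one of the two lanes is a ray from a stub. The lanes that still go up to infinity belong to the ends at $K_0$. Cut them along a horizontal line above the tiles and all bends, and call the resulting points \emph{terminals}. The lanes of the crossing points are now downward rays. Join the two lanes of every lower arc, innermost arcs first.

The picture is now bounded. Every arc has contributed one point that will be a bend: its point $z$ or its terminal.

\medskip\noindent{\bf Step 4: Insertion.}
Choose positively oriented affine coordinates in which the vertex $o$ of $W$ is the origin and all other vertices of $W$ have positive coordinates. Place a small copy of the picture from Step 3 in the interior of $W$, close to $o$. Join each terminal by a segment to its vertex $p_j$ of $W$.

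The slopes of the segments $op_j$ are positive and decrease with $j$. If the copy is close enough to $o$, the new red segments therefore go upwards from a horizontal line and diverge from each other. They are disjoint, and they avoid the tiles and the rest of the red routing, which lie below that line. The same holds for the blue segments, which go to the right from a vertical line.

Each exclusive edge has at most three arcs, hence at most three bends between the tips of its stubs, and at most five in total.\qed
\end{proof}

Theorems~\ref{th:se-lower}--\ref{th:sefe-upper} together prove Theorem~\ref{th:main}.

\section{Thickness and Visibility via Pinned Gadgets}\label{se:appl}

A graph has \emph{thickness} at most two if its edges can be split into two planar graphs. In a \emph{two-layer drawing} of such a graph we may also choose the split, which gives more freedom than an SE. Two bends per edge suffice, and the known lower bound is one~\cite{DM}. We show that the extra freedom does not help.

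\begin{theorem}
There is a graph of thickness two such that every two-layer drawing of it has an edge with at least two bends, and an edge with at least five bends if all crossings are at right angles.
\end{theorem}
\begin{proof}
Let $\langle G_r,G_b\rangle$ be the edge-disjoint pair of Theorem~\ref{th:se-lower} for $k=4$. It suffices to construct a graph of thickness two in which every split into two planar layers puts $G_r$ in one layer and $G_b$ in the other, for some copy of the pair.

By Lemma~\ref{le:complete}, extend $G_r$ and $G_b$ to triangulations $R$ and $B$, using different new vertices. Adding an edge of $G_b$ to $R$, or an edge of $G_r$ to $B$, destroys planarity. Let $n$ be the number of vertices of $R\cup B$, and take $m=12n+2$ disjoint copies $R^i\cup B^i$. For all $i\ne j$, every edge $uv$ of $R^i$ and every edge $xy$ of $B^j$, add a group of $17$ vertices adjacent to $u,v,x,y$. The result has thickness two: put the new edges at $u,v$ with the copies of $R$, and those at $x,y$ with the copies of $B$.

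Consider any split into two planar layers. Neither layer contains $K_{3,3}$. So for each layer and each of the four triples in $\{u,v,x,y\}$, at most two vertices of the group are joined to that triple in that layer. Hence some vertex of each group has two edges in each layer. Delete the other $16$, and in each layer replace this vertex by an edge between its two neighbors, merging parallel edges. This gives planar graphs $L_1,L_2$ on $mn$ vertices.

Together they have fewer than $6mn<\binom m2$ edges, so some two copies $i\ne j$ are joined by no edge of $L_1\cup L_2$. Consequently, for every edge $e$ of $R^i$ and every edge $e'$ of $B^j$, one of $L_1,L_2$ contains $e$ and the other contains $e'$.

If neither $L_1$ nor $L_2$ contained all of $R^i$, both would contain all of $B^j$. This is impossible, since one of them also contains an edge of $G_r^j$. So we may assume $R^i\subseteq L_1$. By symmetry, one of the two graphs contains $B^i$, and it must be $L_2$, because $L_1$ contains no edge of $G_b^i$. Then $L_2$ contains no edge of $G_r^i$. Thus $G_r^i$ lies in the first layer and $G_b^i$ in the second.\qed
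\end{proof}

We now return to the representations of~\cite{ELM}. A \emph{simultaneous visibility representation with $q$-gons} maps the vertices to disjoint simple polygons with at most $q$ corners. Every red (blue) edge is a vertical (horizontal) segment that joins its two polygons and otherwise avoids all polygons, and segments of the same color are disjoint. We allow further visibilities, and we prescribe neither embeddings nor edge directions nor rotations. After slight thickening, L-shapes, T-shapes and $+$-shapes are all covered by $q=12$.

\begin{theorem}
For every $q$ there is a pair of planar graphs that has no simultaneous visibility representation with $q$-gons.
\end{theorem}
\begin{proof}
Given a representation, put each vertex at an interior point of its polygon. Inside the polygon, extend the red segments to this point without crossings, following the dual tree of a triangulation of the polygon. Do the same for the blue segments. This gives an SE with at most $k$ bends per edge, where $k$ depends only on $q$.

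Take the pair of Theorem~\ref{th:pin} for $H^T$ and this $k$, and suppose it has a representation. The resulting SE has a pinned copy. By {\bf p2}, the chord of $P_r$ lies on a blue edge that avoids all polygons of the copy. By {\bf p3}, the parts of the edges of $T$ within these polygons therefore lie outside $P_r$. The rest of each edge is one segment with both endpoints outside $P_r$, so it misses $P_r$ by Lemma~\ref{le:pocket}(a). This contradicts Lemma~\ref{le:double}.\qed
\end{proof}

\section{Final Remarks and Open Problems}\label{se:final}

We have determined the worst-case number of bends per edge for two planar graphs in all three models. The graphs produced by Theorem~\ref{th:pin} are very large, and it would be interesting to find small pairs with the same behavior. As in~\cite{FHK}, our SEFEs come with no polynomial bound on the area, and we do not know whether five bends suffice on a polynomial grid.

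Three further questions remain. How many bends are needed when fixed edges and right-angle crossings are required together? Are the four bends of~\cite{BDKW} optimal for SREs of two subhamiltonian graphs? And how hard is it to decide whether a given pair has an SE with one bend per edge?

\end{document}
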